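# A short proof of the positivity theorem for sprout symmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amdeberhan, Shareshian and Stanley characterized the seeds whose sprout symmetric functions are Schur positive, $e$-positive or $h$-positive. Their proof quotes the Edrei–Thoma theorem, which contains essentially all of the difficulty. We give a short proof of the whole characterization, including the Edrei–Thoma theorem. Its hard step, classically proved by Nevanlinna theory, follows by looking at the even parts of all powers of the seed.

## 1. The theorem and its earlier proofs

A *seed* is a real formal power series $F(t)=\sum_{n\ge0}a_nt^n$ with $a_0=1$. We put $a_n=0$ for $n<0$. The *sprout symmetric functions* of $F$ are defined by
$$\sum_{n\ge0}R_nt^n=\prod_{i\ge1}F(x_it).$$
The main theorem of [1] (Theorems 2.9 and 2.11 there) is the following.

**Theorem.**

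(a) *Every $R_n$ is Schur positive if and only if*
$$F(t)=e^{\gamma t}\prod_{j\ge1}\frac{1+\alpha_jt}{1-\beta_jt},\qquad \gamma,\alpha_j,\beta_j\ge0,\qquad \sum_j(\alpha_j+\beta_j)<\infty. \tag{1}$$

(b) *Every $R_n$ is $e$-positive if and only if (1) holds with all $\beta_j=0$.*

(c) *Every $R_n$ is $h$-positive if and only if (1) holds with all $\alpha_j=0$.*

### Earlier proofs

In [1], part (a) is translated into the Edrei–Thoma theorem, which is quoted. That theorem says that all minors of $[a_{j-i}]_{i,j\ge0}$ are nonnegative exactly when (1) holds. Parts (b) and (c) are then deduced by an argument credited to Vatter. The translation is an equivalence, so a complete proof of (a) must prove the Edrei–Thoma theorem.

Aissen, Schoenberg and Whitney [2] gave an elementary reduction of that theorem to the case where $F$ is entire and has no zeros. One must then show that $F=e^{\gamma t}$. This is the hard step. I know of three ways in which it has been done.

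- Edrei [3] applied Nevanlinna's value distribution theory to a function built from the even part of $F$. Thoma's independent proof [4] is similar.
- Okounkov [5, §2.4] replaced the function theory by an integral representation of character values, derived from unitary representations of the infinite symmetric group. This is the simplest earlier proof known to me.
- Matveev [6] used a probabilistic estimate on the Young graph, which also covers Macdonald polynomials.

Other proofs use asymptotics of symmetric group characters [7], spectral theory and operator algebras [5, §2.3], [8], or stochastic monotonicity together with a law of large numbers for Young diagrams [9].

### What is new

The new contribution is the proof of the hard step in Section 4. Like Edrei, we pass to even parts, but we do so for **every power $F^m$**. This forces the odd part of $\log F$, restricted to a half-plane, to omit a dense subset of a line. The open mapping theorem then takes the place of Nevanlinna theory, and Euler's product for the cosine disposes of the even part of $\log F$. I have not found this argument in the literature.

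The resulting proof needs no value distribution theory, Hadamard factorization, group representations or probability. Section 2 recalls textbook facts. Section 3 proves the reduction of [2] in full, and Section 5 assembles the theorem. No result of [1]–[9] is assumed.

## 2. Positive seeds

We use these standard facts from [10, Chapter 7].

- The Cauchy identity is $\sum_\lambda m_\lambda(x)h_\lambda(y)=\sum_\lambda s_\lambda(x)s_\lambda(y)$.
- The Jacobi–Trudi identity is $s_{\lambda/\mu}=\det[h_{\lambda_i-\mu_j-i+j}]$.
- Skew Schur functions and the products $e_\lambda h_\mu$ are Schur positive.
- The involution $\omega$ exchanges $h_n$ with $e_n$ and $s_\lambda$ with $s_{\lambda'}$. Also $\sum e_nt^n=1/\sum h_n(-t)^n$.

For a seed $F$, put
$$s_\lambda[F]=\det[a_{\lambda_i-i+j}],\qquad F^*(t)=\frac1{F(-t)},\qquad F_{\rm ev}(t)=\sum_{n\ge0}a_{2n}t^n .$$
Applying the homomorphism $h_n(y)\mapsto a_n$ to the facts above gives
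$$R_n=\sum_{\lambda\vdash n}s_\lambda[F]\,s_\lambda,\qquad s_\lambda[F^*]=s_{\lambda'}[F]. \tag{2}$$

Let $\mathcal P$ be the set of seeds with $s_\lambda[F]\ge0$ for all $\lambda$. By (2), these are the seeds for which every $R_n$ is Schur positive. Their coefficients $a_n=s_{(n)}[F]$ are nonnegative.

Each minor of $[h_{j-i}]_{i,j\ge0}$ is zero or a skew Schur function, and each $s_\lambda$ occurs as a minor. Hence $F\in\mathcal P$ if and only if all minors of $T(F)=[a_{j-i}]_{i,j\ge0}$ are nonnegative.

It follows that **$\mathcal P$ is closed under**

- coefficientwise limits, because $s_\lambda[F]$ is a polynomial in the $a_n$;
- the map $F\mapsto F^*$, by (2);
- products, by $T(FG)=T(F)T(G)$ and the Cauchy–Binet formula;
- the map $F\mapsto F_{\rm ev}$, because $T(F_{\rm ev})$ is the submatrix of $T(F)$ on the even rows and columns.

We identify a function analytic at $0$ with its Taylor series.

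## 3. Removing poles and zeros

**Lemma** (Aissen–Schoenberg–Whitney).

(i) *Every $F\in\mathcal P$ equals $G(t)/\prod_j(1-\beta_jt)$, where $G\in\mathcal P$ is entire, $\beta_j\ge0$ and $\sum\beta_j<\infty$.*

(ii) *Every entire $G\in\mathcal P$ equals $E(t)\prod_j(1+\alpha_jt)$, where $E\in\mathcal P$ is entire and has no zeros, $\alpha_j\ge0$ and $\sum\alpha_j<\infty$. In particular, all zeros of $G$ are real and negative.*

*Proof.* (i) For $n\ge1$, the partitions $(n,1)$ and $(n,n)$ give
$$a_{n+1}\le a_1a_n,\qquad a_{n-1}a_{n+1}\le a_n^2.$$
If some $a_n$ vanishes, then $F$ is a polynomial, and we put $\beta(F)=0$. Otherwise $a_{n+1}/a_n$ decreases weakly to a limit $\beta(F)\ge0$. In both cases $F$ has radius of convergence $1/\beta(F)\in(0,\infty]$.

We claim that $(1-\beta t)F\in\mathcal P$ for $\beta=\beta(F)$. We may assume $\beta>0$. Fix $\lambda=(\lambda_1,\dots,\lambda_\ell)$ and take $n\ge\lambda_1$. The nonnegative number $s_{(n,\lambda_1,\dots,\lambda_\ell)}[F]/a_n$ is a determinant with columns $j=0,\dots,\ell$. Its top row is $(a_{n+j}/a_n)_j$, and its other rows are $(a_{\lambda_i-i+j})_j$ for $i=1,\dots,\ell$.

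As $n\to\infty$, the top row tends to $(1,\beta,\dots,\beta^\ell)$. In the limit matrix, subtract $\beta$ times column $j-1$ from column $j$, for $j=\ell,\dots,1$ in turn. The top row becomes $(1,0,\dots,0)$, so
$$0\le\det\big[a_{\lambda_i-i+j}-\beta a_{\lambda_i-i+j-1}\big]_{i,j=1}^{\ell}=s_\lambda[(1-\beta t)F].$$
This proves the claim.

Now set $F_0=F$, $\beta_k=\beta(F_{k-1})$ and $F_k=(1-\beta_kt)F_{k-1}\in\mathcal P$. The coefficient of $t$ in $F_k$ is $a_1-\beta_1-\dots-\beta_k\ge0$, so $\sum\beta_k<\infty$. The series $F_k$ decrease coefficientwise to $G=F\prod_j(1-\beta_jt)\in\mathcal P$. The radius of convergence of $G$ is therefore at least that of $F_{k-1}$, which is $1/\beta_k$. Since $\beta_k\to0$, the series $G$ is entire.

(ii) By (i), we have $G^*=K/\prod_j(1-\alpha_jt)$ with $K\in\mathcal P$ entire. Thus $G=E\prod_j(1+\alpha_jt)$, where $E=K^*\in\mathcal P$. The coefficients of $E$ are nonnegative and at most those of $G$, so $E$ is entire. It has no zeros because $E(t)K(-t)=1$. ∎

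## 4. The hard step

**Proposition.** *If $E\in\mathcal P$ is entire and has no zeros, then $E(t)=e^{\gamma t}$ for some $\gamma\ge0$.*

*Proof.* The series $\log E$ is entire and has real coefficients. Splitting it into odd and even parts, write
$$E(z)=e^{u(z)}\,W(z^2),$$
where $u$ is odd and entire, and $W$ is an entire seed with no zeros. For each integer $m\ge1$,
$$(E^m)_{\rm ev}(z^2)=\frac{E(z)^m+E(-z)^m}{2}=W(z^2)^m\cosh\big(m\,u(z)\big). \tag{3}$$
The series $(E^m)_{\rm ev}$ is entire and belongs to $\mathcal P$. By Lemma (ii), all its zeros are real and negative.

**Step 1: $u$ is linear.** We may assume $u\not\equiv0$. Put $w(z)=u(iz)/i=\sum_{n\ge1}c_nz^n$. This function is nonconstant, and the $c_n$ are real because $u$ is odd.

Replacing $z$ by $iz$ in (3) shows that $\cos(m\,w(z))$ can vanish only when $-z^2<0$, and hence only for real $z$. So on the open upper half-plane, $w$ omits all the values
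$$\frac{(2k+1)\pi}{2m},\qquad k\in\mathbb Z,\quad m\ge1.$$
These values are dense in $\mathbb R$. The image of the half-plane is open, so it misses $\mathbb R$ altogether. By connectedness, $\operatorname{Im}w$ has constant sign on the upper half-plane.

We finish with the classical estimate for typically real functions (cf. [11]). We have $\operatorname{Im}w(re^{i\theta})=\sum c_nr^n\sin n\theta$, and $|\sin n\theta|\le n\sin\theta$ on $[0,\pi]$. Therefore
$$|c_n|r^n=\frac2\pi\left|\int_0^\pi\operatorname{Im}w(re^{i\theta})\sin n\theta\,d\theta\right|
\le\frac{2n}\pi\int_0^\pi\big|\operatorname{Im}w(re^{i\theta})\big|\sin\theta\,d\theta=n|c_1|r,$$
where the last equality uses the constant sign. Letting $r\to\infty$ gives $c_n=0$ for $n\ge2$. Thus $u(z)=\gamma z$, with $\gamma=E'(0)\ge0$.

**Step 2: $W=1$.** By (3) with $m=1$ and Euler's product for the cosine,
$$E_{\rm ev}(t)=W(t)\cosh(\gamma\sqrt t)=W(t)\prod_{j\ge1}\Big(1+\frac{4\gamma^2t}{(2j-1)^2\pi^2}\Big).$$
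Lemma (ii) also gives $E_{\rm ev}=E_1\prod_j(1+\alpha_jt)$, where $E_1\in\mathcal P$ is entire and has no zeros. In each of the two products, the nonconstant factors correspond to the zeros of $E_{\rm ev}$, counted with multiplicity. So the products are equal, and $W=E_1\in\mathcal P$.

The series $E^*(z)=e^{\gamma z}/W(z^2)$ is also an entire member of $\mathcal P$ with no zeros. The same argument applied to it gives $1/W\in\mathcal P$. Thus $W$ and $1/W$ have nonnegative coefficients and constant term $1$. Their product is $1$, which forces $W=1$. ∎

## 5. Proof of the Theorem

**Sufficiency in (a), (b) and (c).** Suppose first that (1) holds with finitely many factors. Then
$$\sum_nR_nt^n=e^{\gamma h_1t}\prod_j\Big(\sum_n\alpha_j^ne_nt^n\Big)\Big(\sum_n\beta_j^nh_nt^n\Big).$$
So $R_n$ is a nonnegative combination of products $e_\lambda h_\mu$, and is Schur positive. Since $h_1=e_1$, it is $e$-positive if all $\beta_j=0$, and $h$-positive if all $\alpha_j=0$.

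In general, the partial products in (1) converge to $F$ uniformly near $0$, hence coefficientwise. The coefficients of $R_n$ in any fixed basis are polynomials in $a_1,\dots,a_n$, so each kind of positivity passes to the limit.

**Necessity in (a).** If every $R_n$ is Schur positive, then $F\in\mathcal P$. Lemma (i), Lemma (ii) and the Proposition, applied in that order, give (1).

**Necessity in (b).** Suppose that, for every $n$, we have $R_n=\sum_{\lambda\vdash n}d_\lambda e_\lambda$ with all $d_\lambda\ge0$. Then every $R_n$ is Schur positive, so (1) holds.

Comparing coefficients of $x_1^n$ gives $a_n=d_{(1^n)}$. Comparing coefficients of $x_1x_2\cdots x_n$ gives $a_1^n\ge n!\,d_{(1^n)}$. Also $a_n\ge\beta_j^n$ for each $j$, since all factors in (1) have nonnegative coefficients and constant term $1$. Hence
$$\beta_j^n\le a_n\le \frac{a_1^n}{n!}\qquad\text{for all }n,$$
and so $\beta_j=0$. (The idea of using such a growth bound comes from [1].)

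**Necessity in (c).** By (2), the sprout functions of $F^*$ are the $\omega R_n$. If every $R_n$ is $h$-positive, then these are $e$-positive, so (b) applies to $F^*$. The involution $F\mapsto F^*$ interchanges the $\alpha_j$ and the $\beta_j$ in (1), which gives (c). ∎

By the description of $\mathcal P$ in terms of minors in Section 2, this also proves the Edrei–Thoma theorem.
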